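\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\usepackage{enumerate}

\newcounter{parag}
\newcommand{\sect}[1]{\refstepcounter{parag}
\begin{center}{\bf \theparag. #1}\end{center}}

\newtheorem{theorem}{Theorem}[parag]
\newtheorem{cor}{Corollary}[parag]
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}{Proposition}[parag]
\newtheorem*{propA}{Proposition 1.1}
\newtheorem*{propB}{Proposition 1.2}
\newtheorem*{propC}{Proposition 1.3}

\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\bf \large On prime divisors of character codegrees\\ of finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
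\end{center}

\sect{Introduction}

For an irreducible complex character $\chi$ of a finite group $G$, the integer
$\cod\chi=|G:\ker\chi|/\chi(1)$ is called the {\it codegree} of $\chi$. Write $\pi(m)$ for the set of prime divisors of an integer $m$, put $\pi(G)=\pi(|G|)$, and let $\sigma(G)$ be the maximum of $|\pi(\cod\chi)|$ over $\chi\in\Irr(G)$. Every prime in $\pi(G)$ divides some codegree \cite{QWW}. The analogue for codegrees of Huppert's {\it $\rho$--$\sigma$ problem}, which goes back to Qian, Wang and Wei \cite{QWW}, asks how large $|\pi(G)|$ can be in terms of $\sigma(G)$.

The known bounds rest on a theorem of Isaacs \cite{Is11}, due to Qian in the soluble case: for every $g\in G$, some codegree is divisible by all prime divisors of $|g|$. Let $\kappa$ be a constant such that every soluble group $R$ has an element whose order has at least $|\pi(R)|/\kappa$ prime divisors. The inequality $|\pi(G)|\leqslant c\,\sigma(G)$ was proved for all finite groups with $c=\kappa+3$ by Yang and Qian \cite{YQ}, with $c=\kappa+2$ by Yang \cite{Ya}, and with $c=\kappa+3/2$ by Moret\'o \cite{Mo}. The summand $3/2$ is the exact constant for groups with trivial soluble radical. One can take $\kappa=17/3$ \cite{Ya} and, asymptotically, $\kappa=4+o(1)$ \cite{Ke95}. The best bound to date is due to Jabara and Keller \cite{JK}, who obtained $\kappa=101/22$ and hence $c=67/11$ (see also \cite{BKT}). For large $\sigma(G)$, these results give $c=11/2+o(1)$.

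Since $\kappa\geqslant 3$ \cite{Ke94}, no progress on soluble groups can take the sum $\kappa+3/2$ below $9/2$. Nor can element orders alone serve for arbitrary groups, because for alternating groups $|\pi(G)|$ grows quadratically with the largest number of primes in an element order. In this paper we find the exact asymptotic value of $c$. It turns out that nonabelian composition factors do not increase it at all.

\begin{theorem}\label{t:main}
Let $G$ be a finite group and $n=\sigma(G)$. Then at most $3n$ primes greater than $1000n$ divide $|G|$.
\end{theorem}

The number $3n$ is attained whenever $4$ divides $n$ (Proposition \ref{p:sharp} below). Together with Chebyshev's estimate for the number of primes up to $1000n$, this gives the following.

\begin{cor}\label{c:main}
Let $\rho_{\cod}(n)$ be the maximum of $|\pi(G)|$ over all finite groups $G$ with $\sigma(G)\leqslant n$. Then
$$3n-9\leqslant\rho_{\cod}(n)\leqslant 3n+O(n/\log n).$$
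In particular, $\rho_{\cod}(n)/n$ tends to $3$.
\end{cor}

We have not tried to optimize the factor $1000$. The corollary improves on \cite{JK} only for large $n$, and it does not determine the supremum of $\rho_{\cod}(n)/n$ over all $n$.

The proof has two parts. The first shows that, under a coprimality condition, the primes of an element and those of nonabelian composition factors can be placed in the same codegree. Let $\cS$ be a set of nonabelian composition factors of $G$, taken up to isomorphism. We say that $g\in G$ is {\it compatible} with $\cS$ if $g$ normalizes a subgroup of order coprime to $|g|$ which covers, in some chief series of $G$, every factor that is a direct power of a member of $\cS$.

\begin{prop}\label{p:char}
Let $g$ be an element of squarefree order in a finite $\pi(|g|)$-soluble group $G$, and suppose that $g$ is compatible with a set $\cS$ of nonabelian composition factors of $G$. For each $S\in\cS$, let $\theta_S$ be a nonprincipal irreducible character of $S$ that extends to $\Aut(S)$. Then some codegree of $G$ is divisible by $|g|$ and by every prime divisor of $\cod\theta_S$ for every $S\in\cS$.
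\end{prop}

The second part supplies three elements to which this can be applied.

\begin{prop}\label{p:three}
Let $G$ be a finite group with $|\pi(G)|<8n$, where $n$ is a positive integer. Let $\cS$ be the set of nonabelian composition factors of $G$ whose order is divisible by a prime greater than $1000n$. Let $\Pi$ be the set of primes in $\pi(G)$ that are greater than $1000n$ and divide the order of no member of $\cS$. Then there are $\Pi$-elements $g_1,g_2,g_3\in G$ of squarefree order and a subset $\cS_0$ of $\cS$ such that $g_1$ is compatible with $\cS$, $g_2$ is compatible with $\cS\setminus\cS_0$, and
$$|\pi(|g_1|)|+|\pi(|g_2|)|+|\pi(|g_3|)|=|\Pi|+|\cS_0|.$$
\end{prop}

The element $g_3$ is constructed by a device taken from Grechkoseeva's work on element orders in covers of simple groups \cite{Gr}. There one chooses an element with a nonzero fixed space $W$ in a module, and then lets a Frobenius subgroup of its centralizer act on $W$. In \cite{Gr} this produces one new element order. We use the action to force $W$ to have large dimension (Lemma \ref{l:fixed}), so that the step can be repeated with a subgroup of $W$ acting on the next module.

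We also use ideas of Keller \cite{Ke94,Ke95}: the passage to a subgroup with one chief factor for each prime, the bound for the rank of such a factor by means of a Frobenius group, and the choice of elements in intersections of kernels of weights. His method treats soluble groups and collects primes from alternate layers (see the discussion in \cite{JK}). Here we have to collect them from consecutive layers and to keep the nonabelian factors. The proof of Proposition \ref{p:char} is modelled on Isaacs's construction of the nucleus of a character \cite{Is84}. The classification of finite simple groups enters through Lemmas \ref{l:known}, \ref{l:simple} and \ref{l:linear}.

The last section shows that Theorem \ref{t:main} is sharp. The groups are obtained by the construction of \cite{Ke94,GKLNS}, and we only have to examine their codegrees.

\begin{prop}\label{p:sharp}
Let $n$ be a positive multiple of $4$. There are soluble groups $G$ with $\sigma(G)=n$ and $|\pi(G)|=3n$ whose least prime divisor is arbitrarily large.
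\end{prop}

\sect{Preliminaries}

All groups are finite. Notation for characters follows \cite{Is76}; in particular, $o(\varphi)$ is the order of $\det\varphi$, and $\Irr(K|\varphi)$ is the set of irreducible characters of $K$ lying over $\varphi$. A subgroup $H$ {\it covers} a section $K/L$ if $K=(H\cap K)L$. The Fitting subgroup of $Y$ is $F(Y)$. If an abelian group $E$ acts on a vector space $V$ of characteristic not dividing $|E|$, the {\it weights} of $E$ on $V$ are the linear characters of $E$ that occur in $V$ over the algebraic closure of the field. Extension of scalars does not change the dimension of a fixed space.

\begin{lemma}[{\cite[Corollary 1.4]{Mo}, \cite{Ya}}]\label{l:known}
Every group $G$ satisfies $|\pi(G)|\leqslant\frac{43}{6}\,\sigma(G)$.
\end{lemma}

The first assertion of the next lemma is in \cite[Lemma 2.1]{QWW}, and the second is immediate from the definition.

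\begin{lemma}\label{l:cod}
Let $W\leqslant G$, $\varphi\in\Irr(W)$ and $\chi\in\Irr(G)$.
\begin{enumerate}[{\rm (a)}]
\item If $W$ is normal and $\chi$ lies over $\varphi$, then $\cod\varphi$ divides $\cod\chi$.
\item If $\chi=\varphi^G$, then $\ker\chi\leqslant\ker\varphi$ and $\cod\chi=|W:\ker\chi|/\varphi(1)$. In particular, $\cod\varphi$ divides $\cod\chi$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:simple}
Let $S$ be a nonabelian simple group whose order is divisible by a prime greater than $1000$. Then $S$ has nonprincipal irreducible characters $\theta_1$ and $\theta_2$ that extend to $\Aut(S)$ and have the following property. At most one prime greater than $1000$ in $\pi(S)$ does not divide $\cod\theta_1$, and such a prime divides $\cod\theta_2$.
\end{lemma}

\begin{proof}
The group $S$ is not sporadic. If $S=A_m$, restrict to $S$ the characters of $\Sym(m)$ labelled by $(m-1,1)$ and $(m-2,2)$, of degrees $m-1$ and $m(m-3)/2$. The only odd prime in $\pi(S)$ that can fail to divide $\cod\theta_1$ is $m-1$, and it does not divide $\theta_2(1)$.

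Let $S$ be of Lie type in characteristic $p$. By \cite[Theorem 2.4]{Ma}, a unipotent character of $S$ extends to its inertia group in $\Aut(S)$. Take $\theta_1$ to be the Steinberg character, so that $\cod\theta_1$ is the $p'$-part of $|S|$. If $p<1000$, put $\theta_2=\theta_1$. Otherwise any extendible $\theta_2\neq 1_S,\theta_1$ will do, since $\theta_1$ is the only character of $p$-defect zero.

If $S\neq L_2(q)$, there are unipotent characters other than $1_S$ and $\theta_1$. As $p\geqslant5$, all of them are $\Aut(S)$-invariant except in type $D_l$, and in this type the one corresponding to the reflection representation of the Weyl group is invariant \cite[Theorem 2.5]{Ma}. Let $S=L_2(q)$ and $q\equiv\varepsilon\pmod 3$, where $\varepsilon=\pm1$. The two characters of order $3$ of a torus of order $q-\varepsilon$ give one irreducible character of $PGL_2(q)$ of degree $q+\varepsilon$. It is invariant under field automorphisms, so it extends to $\Aut(S)$, and its restriction to $S$ is irreducible.
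\end{proof}

\begin{lemma}\label{l:twist}
Let $F\simeq S^k$ be a nonabelian chief factor of $G$, and let a nonprincipal character $\theta\in\Irr(S)$ extend to $\Aut(S)$. If $\chi\in\Irr(G)$ and $\ker\chi$ covers $F$, then there is $\chi'\in\Irr(G)$ such that $\ker\chi'=\ker\chi\cap C_G(F)$ and $\cod\chi\cdot\cod\theta$ divides $\cod\chi'$.
\end{lemma}

\begin{proof}
Put $M=\ker\chi$ and $C=C_G(F)$. The group $G/C$ has a unique minimal normal subgroup, which is isomorphic to $F$ and lies in $MC/C$. By \cite[Lemma 5]{BCLP}, the character $\theta\times\dots\times\theta$ of this subgroup extends to a character $\Theta$ of $G/C$, and $\Theta$ is faithful. Since $\Theta_M$ is irreducible, $\chi'=\chi\Theta$ is irreducible by Gallagher's theorem. An element of $\ker\chi'$ is scalar in the representation affording $\Theta$, and $Z(G/C)=1$. Hence $\ker\chi'=M\cap C$ and $\cod\chi'=\cod\chi\cdot|MC:C|/\theta(1)^k$. Finally, $|S|^k$ divides $|MC:C|$.
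\end{proof}

A representation in characteristic not dividing the order of the group lifts to a complex representation with the same degree and kernel, and absolute irreducibility is preserved. We use this without further comment.

\begin{lemma}[Feit--Thompson \cite{FT}]\label{l:ft}
If a group has a faithful complex representation of degree less than $(u-1)/2$, where $u$ is a prime, then its Sylow $u$-subgroup is normal.
\end{lemma}

\begin{lemma}\label{l:fixed}
Let $Y$ act on a vector space $V$ of characteristic not dividing $|Y|$, and let $E\leqslant Y$ be abelian. Suppose that a subgroup $Q$ of $C_Y(E)$ acts faithfully on $V$ and has a nonnormal Sylow $u$-subgroup. Then there is $E_0\leqslant E$ such that $E/E_0$ is cyclic and $\dim C_V(E_0)\geqslant(u-1)/2$.
\end{lemma}

\begin{proof}
The group $Q$ acts on each weight space of $E$ and embeds into the direct product of the groups it induces on them. So one of these groups has a nonnormal Sylow $u$-subgroup. Apply Lemma \ref{l:ft} to it, and let $E_0$ be the kernel of the corresponding weight.
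\end{proof}

The following form of the Hall--Higman reduction is standard.

\begin{lemma}\label{l:hh}
Let an abelian group $E$ act on a group $N$ of coprime order, and let $P\leqslant E$ act nontrivially. Then $N$ has an $E$-invariant subgroup $X$ such that $[X,P]\neq1$ and $E/C_E(X)$ is cyclic.
\end{lemma}

\begin{proof}
Let $X$ be minimal among the $E$-invariant subgroups not centralized by $P$. Since $X$ is generated by $E$-invariant Sylow subgroups, it has prime power order. It is not generated by proper $E$-invariant subgroups, so $E$ is irreducible on $X/\Phi(X)$ by Maschke's theorem. Thus $E/C_E(X/\Phi(X))$ is cyclic, and $C_E(X/\Phi(X))=C_E(X)$ by coprimality.
\end{proof}

In the rest of this section, $t\geqslant1000$ is a fixed integer. A prime is {\it large} if it is greater than $t$. A simple group, abelian or not, is {\it large} if its order is divisible by a large prime.

\begin{lemma}\label{l:frattini}
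Suppose that $Y$ has $l$ large composition factors, counted with multiplicity. Then $Y$ has a soluble subgroup whose order is a product of at least $l$ large primes, not necessarily distinct. If moreover $Y\leqslant\Sym(k)$ and $k<t^2$, then $l\leqslant2k/t$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $Y$, and let $Q/N$ be the subgroup of $Y/N$ given by induction. Let $P$ be a Sylow subgroup of $N$ for a large prime in $\pi(N)$, with $P=1$ if there is no such prime. By the Frattini argument, we can choose $Q_1\leqslant N_Q(P)$ minimal subject to $Q=NQ_1$. Then $Q_1\cap N\leqslant\Phi(Q_1)$, so $Q_1$ is soluble and $\pi(Q_1)=\pi(Q/N)$. The order of $Y_0=PQ_1$ is divisible by $|P|\,|Q/N|$, and $Y_0$ is the required subgroup.

Let $Y\leqslant\Sym(k)$ with $k<t^2$. A nontrivial orbit of $Y_0$ has prime length $p$ with $t<p<t^2$, and $Y_0$ induces on it a subgroup of $AGL_1(p)$. The order of this subgroup is a product of at most two large primes. There are at most $k/t$ such orbits.
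\end{proof}

\begin{lemma}\label{l:linear}
Let $Y$ be an irreducible subgroup of $GL_m(\mathbb C)$, where $m<t^2$. Denote by $f(Y)$ the number of pairwise nonisomorphic large composition factors of $Y/F(Y)$. Then $f(Y)\leqslant12m/t$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $V$ be the natural module.

Suppose that $Y$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_k$ with $k\geqslant2$. Let $B$ be the kernel of this action, and let $J$ be the irreducible group induced on $V_1$ by its stabilizer. Then $B$ is a subdirect product of copies of a normal subgroup of $J$. So every composition factor of $B/F(B)$ occurs in $J/F(J)$. By induction and Lemma \ref{l:frattini},
$$f(Y)\leqslant f(J)+2k/t\leqslant 6m/t+2m/t.$$

Now let $Y$ be primitive. Then every abelian normal subgroup lies in $Z=Z(Y)$. Let $N/Z$ be a minimal normal subgroup of $Y/Z$. By Clifford's theorem, $V=W_1\otimes W_2$, where $W_1$ is a faithful irreducible $N$-module and $Y$ induces irreducible groups $Y_i\leqslant PGL(W_i)$. Put $m_i=\dim W_i$, so that $m_1\geqslant2$. The group $Y/Z$ is a subdirect product of $Y_1$ and $Y_2$, and $Y_1\simeq Y/C_Y(N)$.

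We claim that $Y_1$ has at most six pairwise nonisomorphic large composition factors, and has none unless $m_1\geqslant t/2$. Their number is then at most $12m_1/t$, which finishes the proof if $m_2=1$. If $m_2\geqslant2$, induction applied to the preimage of $Y_2$ in $SL(W_2)$ gives $f(Y)\leqslant12m_1/t+12m_2/t\leqslant12m/t$.

Let $N/Z\simeq S^j$ with $S$ nonabelian simple. Then $C_Y(N)=C_Y(N/Z)$, so $Y_1$ embeds into $\Aut(S)\wr\Sym(j)$ and contains $S^j$. The module $W_1$ is a tensor product of $j$ nontrivial projective representations of $S$, whence $j\leqslant\log_2m<t$. Suppose that a large prime $u$ divides $|\Out(S)|$. Then $S$ is of Lie type, and either its field has order at least $2^u$, or $S$ is linear or unitary of dimension at least $u$. The bounds of \cite{LS} give $m_1\geqslant2^{u-2}>t^2$, a contradiction. Thus $S$ is the only possible large composition factor of $Y_1$. If it is large, then $m_1\geqslant t/2$ by Lemma \ref{l:ft}.

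Let $N/Z$ be an elementary abelian $r$-group. Since $Z(N)=Z$, commutation defines a nondegenerate alternating form on $N/Z$, and we have $|N/Z|=r^{2k}$ and $m_1=r^k$ for some $k$. The group $C_Y(N/Z)/C_Y(N)$ embeds into $\Hom(N/Z,Z)$. Hence $Y_1$ is an extension of an $r$-group by a subgroup $J$ of $Sp_{2k}(r)$. The primes in $\pi(Y_1)$ are at most $r^k+1$, so we may assume that $m_1\geqslant t$. If $J$ has $l$ large composition factors, Lemma \ref{l:frattini} gives a subgroup $Y_0\leqslant J$ of order at least $t^l$ all of whose prime divisors are large. If $r>t$, then $k=1$ and $|Y_0|<r^3<t^6$. If $r\leqslant t$, then $Y_0$ is an $r'$-group, and its absolutely irreducible constituents on $N/Z$ have degrees that divide $|Y_0|$ and do not exceed $2k<t$. In this case $Y_0$ is abelian and $|Y_0|<r^{2k}<t^4$. So $l\leqslant5$ in both cases, and the claim follows.
\end{proof}

\sect{Reduced subgroups of finite groups}

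Throughout this section, $G$, $n$, $\cS$ and $\Pi$ are as in Proposition \ref{p:three}, and
$$t=1000n,\qquad D=16n.$$
Note that $G$ is $\Pi$-soluble and $2|\Pi|<D$. Fix a chief series of $G$, and call its factors that are direct powers of members of $\cS$ the {\it marked} factors. Let $H$ be minimal among the subgroups of $G$ that cover all marked factors and have order divisible by all primes in $\Pi$.

For $S\in\cS$, let $N_S$ be the smallest normal subgroup of $H$ such that $S$ is not a composition factor of $H/N_S$. The subgroup of $N_S$ defined in the same way is characteristic in $N_S$ and so coincides with it. Hence $S$ is a composition factor of every nontrivial quotient of $N_S$. In particular, $N_S$ is perfect, and its nontrivial orbits in any permutation action have length greater than $t$.

\begin{lemma}\label{l:reduced}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item The subgroup $N_S$ covers every marked factor that is a power of $S$, and the quotient of $H$ by $\prod_{S\in\cS}N_S$ is a $\Pi$-group.
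\item For each $r\in\Pi$, a chief series of $H$ has exactly one factor of order divisible by $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $K/L\simeq S^k$ is marked, then $(H\cap K)/(H\cap L)\simeq S^k$ is a normal section of $H$. It is covered by $N_S$, because $H/N_S$ has no composition factor $S$. So the preimage in $H$ of a Hall $\Pi$-subgroup of $H/\prod N_S$ satisfies the conditions imposed on $H$, and it equals $H$ by minimality.

(b) Let $A/B$ be the lowest factor of order divisible by $r$, and let $R$ be a Hall $r'$-subgroup of $H$. Then $R$ covers every normal $r'$-section of $H$, so $RA=H$ by minimality. Thus $H/A$ is an $r'$-group.
\end{proof}

Fix a chief series of $H$. For $r\in\Pi$, let $V_r$ be the factor from Lemma \ref{l:reduced}(b), and put $Y_r=H/C_H(V_r)$. Then $V_r$ is an irreducible module for the $r'$-group $Y_r$. Let $\{P_r\}_{r\in\Pi}$ be a Sylow basis of a Hall $\Pi$-subgroup of $H$. The natural map $P_r\to V_r$ is an isomorphism which commutes with the action of $N_H(P_r)$, and we use it to identify these groups. If $V_r$ lies above $V_s$, then $P_r$ normalizes $P_s$.

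For $r,s\in\Pi$ and $S\in\cS$, write $r\prec s$ if $r$ divides $|Y_s|$, and $S\prec s$ if $S$ is a composition factor of $Y_s$. The latter means that $N_S$ acts nontrivially on $V_s$. In these cases we call $r$ and $S$ {\it predecessors} of $s$.

\begin{lemma}\label{l:order}
Let $r,s\in\Pi$ be distinct and $S\in\cS$.
\begin{enumerate}[{\rm (a)}]
\item If $r\prec s$, then $P_r$ normalizes $P_s$ and acts on it faithfully, and every predecessor of $r$ is a predecessor of $s$. In particular, $\prec$ is a strict partial order on $\Pi$.
\item If $r$ and $s$ are incomparable, then $[P_r,P_s]=1$.
\item If $S\not\prec r$, then $r$ does not divide $|N_S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\prec s$, then $V_r$ lies above $V_s$, and the normal subgroup $C_H(V_s)$ does not cover $V_r$. So $C_H(V_s)$ is an $r'$-group, and therefore it centralizes $V_r$. This gives (a). In (b), one of the two subgroups normalizes the other and acts on it trivially. In (c), if $r$ divided $|N_S|$, then a quotient of $N_S$ would have a nontrivial central Sylow $r$-subgroup. This is impossible in a perfect group.
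\end{proof}

We divide $\Pi$ into layers. Let $L_0$ be the set of primes with no predecessors in $\Pi\cup\cS$. Let $L_1$ be the set of primes outside $L_0$ all of whose predecessors lie in $L_0$. Put $T=\Pi\setminus(L_0\cup L_1)$. For $j\geqslant2$, let $L_j$ be the set of minimal elements of $\Pi\setminus(L_0\cup\dots\cup L_{j-1})$. Each layer is an antichain. If $r\in L_i$, $s\in L_j$ and $i\leqslant j$, then $P_r$ normalizes $P_s$. Observe that a prime preceded by a member of $\cS$ lies in $T$.

For $c\in L_2$, let $K_c=\End_H(V_c)$. This is a finite field, and $V_c$ is absolutely irreducible over it. Put $m_c=\dim_{K_c}V_c$. Every linear functional on $P_c$ over the prime field is the trace of a $K_c$-linear one. Hence a subgroup of index at most $c^j$ in $P_c$ contains a $K_c$-subspace of codimension at most $j$. Define
$$\Gamma(c)=\{S\in\cS\mid S\prec c\}\cup\{a\in L_0\mid\text{the image of $P_a$ in $Y_c$ is not central}\}.$$
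If $a\in L_0\setminus\Gamma(c)$, then $P_a$ acts on $P_c$ by scalars from $K_c$. If $a\in L_0$, $b\in L_1$ and $a\prec b\prec c$, then the nonabelian group $P_aP_b$ is faithful on $P_c$, so $a\in\Gamma(c)$.

\begin{lemma}\label{l:rank}
Let $c\in L_2$. If $m_c<t^2$, then $1\leqslant|\Gamma(c)|\leqslant12m_c/t$.
\end{lemma}

\begin{proof}
The prime $c$ has a predecessor in $\cS\cup L_1$, so $\Gamma(c)\neq\varnothing$. For $a\in L_0$, Lemma \ref{l:reduced}(a) shows that $Y_a=1$, that is, $V_a$ is a central factor of $H$. So if the image of $P_a$ in $Y_c$ is normal, then it is central. Hence every prime in $\Gamma(c)$ is the order of a composition factor of $Y_c/F(Y_c)$. The simple groups in $\Gamma(c)$ are also composition factors of this group, and Lemma \ref{l:linear} applies.
\end{proof}

For $d\in L_3$, define
$$A(d)=\{S\in\cS\mid S\prec d\}\cup\{a\in L_0\mid a\prec b\prec d\text{ for some }b\in L_1\}.$$

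\begin{lemma}\label{l:start}
Let $d\in L_3$ and $x\in A(d)$. There are $K_c$-subspaces $W_c\leqslant P_c$, $c\in L_2$, such that the codimension of $W_c$ is at most $D$ if $x\in\Gamma(c)$ and at most $2$ otherwise, and the centralizer of $\prod_c W_c$ in $P_d$ has rank at least $D$.
\end{lemma}

\begin{proof}
Let $I=\{c\in L_2\mid c\prec d\}$ and $C=\prod_{c\in I}P_c$. The group $C$ is abelian and faithful on $P_d$. For $c\in L_2\setminus I$, we take $W_c=P_c$.

Let $x=S\in\cS$, and suppose first that $S\prec c_0$ for some $c_0\in I$. The normal subgroup $M=\bigcap_{c\in I}C_H(V_c)$ contains $C$ as a Hall subgroup, so $H=MN_H(C)$ by the Frattini argument. Thus the action of $H$ on $C=\prod_{c\in I}V_c$ is induced by $N_H(C)$, and it preserves the set of weights of $C$ on $V_d$. Since $[V_{c_0},N_S]=V_{c_0}$ acts nontrivially on $V_d$, some weight is not fixed by $N_S$. Its $N_S$-orbit has length greater than $t$, and we choose $D$ weights in this orbit. If $S\notin\Gamma(c)$, they all agree on $P_c$. Let $W_c$ be the largest $K_c$-subspace of $P_c$ on which all the chosen weights are trivial. Then the codimensions are as required, and $\prod W_c$ centralizes $D$ distinct weight spaces.

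Suppose next that $x=S$ precedes no prime in $I$. We work in $Y_d$, identifying $C$ with its image. The image $N$ of $N_S$ has a composition factor $S$, and its order is coprime to $|C|$ by Lemma \ref{l:order}(c). If $C$ centralizes $N$, we apply Lemma \ref{l:fixed} with $E=C$, $Q=N$ and a large prime $u\in\pi(S)$. Otherwise $[N,P_c]\neq1$ for some $c\in I$. By Lemma \ref{l:hh}, there is a $C$-invariant subgroup $X\leqslant N$ such that $[X,P_c]\neq1$ and $C/C_C(X)$ is cyclic. We then apply Lemma \ref{l:fixed} with $E=C_C(X)$, $Q=XP_c$ and $u=c$. In both cases we obtain $E_0\leqslant C$ such that $C/E_0$ is $2$-generated and $\dim C_{V_d}(E_0)\geqslant t/2\geqslant D$. For every $c\in I$, let $W_c$ be the largest $K_c$-subspace of $E_0\cap P_c$.

Finally, let $x=a\in L_0$, and choose $b\in L_1$ with $a\prec b\prec d$. If $b\prec c_0$ for some $c_0\in I$, put $(u,v)=(b,c_0)$. Otherwise put $(u,v)=(a,b)$. In both cases $u\prec v\prec d$, and $P_vC$ is an abelian group normalized by $P_u$. Moreover, if $c\in I$ and $a\notin\Gamma(c)$, then $P_u$ acts on $P_c$ by scalars from $K_c$. This holds by definition for $u=a$, and for $u=b$ it holds because $b\prec c$ would imply $a\in\Gamma(c)$.

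Take $1\neq y\in P_u$. Since $[P_v,y]$ acts nontrivially on $P_d$, some weight $\lambda$ of $P_vC$ on $P_d$ is not fixed by $y$. As $|y|=u>D$, the weights $\lambda^{y^j}$, $0\leqslant j<D$, are distinct. Let $W_c$ be the largest $K_c$-subspace of $P_c$ on which all of them are trivial. Its codimension is at most $D$. If $a\notin\Gamma(c)$, then the largest $K_c$-subspace of $P_c\cap\ker\lambda$ is $y$-invariant, so it equals $W_c$ and has codimension at most $1$. Again $\prod W_c$ centralizes $D$ distinct weight spaces.
\end{proof}

\begin{lemma}\label{l:deep}
Let $U\subseteq L_3$. Suppose that there are pairwise distinct elements $x_d\in A(d)$, $d\in L_3\setminus U$. Then $H$ has an element whose order is the product of the primes in $T\setminus U$.
\end{lemma}

\begin{proof}
We construct pairwise commuting subgroups $E_r\leqslant P_r$, $r\in T\setminus U$, layer by layer. Each $E_r$ has rank at least $D$ when it is introduced. After that, the treatment of each prime from $L_4\cup L_5\cup\dots$ lowers its rank by at most $2$. Since $2|\Pi|<D$, none of these subgroups ever becomes trivial. The lemma follows by multiplying nontrivial elements, one from each $E_r$.

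For $c\in L_2$, let $E_c$ be the intersection of the subspaces $W_c$ given by Lemma \ref{l:start} for the pairs $(d,x_d)$, $d\in L_3\setminus U$. As the $x_d$ are distinct, the codimension of $E_c$ over $K_c$ is at most
$$D\cdot\min\{|\Gamma(c)|,|\Pi|\}+2|\Pi|.$$
If $m_c\geqslant t^2$, this is less than $144n^2$, and $\dim E_c\geqslant D$. If $m_c<t^2$, then Lemma \ref{l:rank} gives $m_c\geqslant t/12>80n$ and $D|\Gamma(c)|<m_c/5$. Hence $\dim E_c>64n-16n>D$. For $d\in L_3\setminus U$, let $E_d$ be the centralizer of $\prod_{c}E_c$ in $P_d$. It has rank at least $D$ by Lemma \ref{l:start}.

Now let $k\in L_j$ with $j\geqslant4$, and let $E$ be the product of the current subgroups $E_r$ from the layers $L_2,\dots,L_{j-1}$. Choose $i\in L_{j-1}$ and $h\in L_2$ with $h\prec i\prec k$; we allow $i\in U$. The abelian group $E$ normalizes $P_i$ and induces an $i'$-group on it, and $E_h$ acts nontrivially. Let $X\leqslant P_i$ be an irreducible $E$-submodule not centralized by $E_h$. Then $E/C_E(X)$ is cyclic.

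The group $Q=XE_h$ centralizes $C_E(X)$, acts faithfully on $P_k$, and has a nonnormal Sylow $h$-subgroup. By Lemma \ref{l:fixed}, there is $E_0\leqslant C_E(X)$ such that $C_E(X)/E_0$ is cyclic and $C_{P_k}(E_0)$ has rank at least $(h-1)/2\geqslant D$. Put $E_k=C_{P_k}(E_0)$, and replace each factor $E_r$ of $E$ by $E_r\cap E_0$. Since $E/E_0$ is $2$-generated, the ranks drop by at most $2$. The subgroups already constructed in the layer $L_j$ commute with $E_k$, because $L_j$ is an antichain.
\end{proof}

\sect{Proof of Theorem \ref{t:main}}

We first prove the two propositions on which the theorem rests.

\begin{propA}
Let $g$ be an element of squarefree order in a finite $\pi(|g|)$-soluble group $G$, and suppose that $g$ is compatible with a set $\cS$ of nonabelian composition factors of $G$. For each $S\in\cS$, let $\theta_S$ be a nonprincipal irreducible character of $S$ that extends to $\Aut(S)$. Then some codegree of $G$ is divisible by $|g|$ and by every prime divisor of $\cod\theta_S$ for every $S\in\cS$.
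\end{propA}

\begin{proof}
Put $\tau=\pi(|g|)$, and let $g_p$ be the $p$-part of $g$. Let $N$ be a $\tau'$-subgroup as in the definition of compatibility. Consider the triples $(W,L,\varphi)$ in which $N\leqslant W\leqslant G$, $L\trianglelefteq W$, and $\varphi\in\Irr(L)$ is $W$-invariant and satisfies the following conditions:
\begin{enumerate}[(i)]
\item $\psi^G$ is irreducible for all $\psi\in\Irr(W|\varphi)$;
\item $\varphi(1)o(\varphi)$ is a $\tau$-number;
\item if $p\in\tau$ does not divide $\cod\varphi$, then $g_p\in W\setminus L$ and $p$ does not divide $|L:\ker\varphi|$.
\end{enumerate}
One such triple is $(G,1,1)$. Choose a triple with $|L|$ as large as possible. We claim that $L=W$.

Suppose not, and let $K/L$ be a chief factor of $W$. Let $R\leqslant W$ be generated by $N$ and those $g_p$ for which $p$ does not divide $\cod\varphi$. We will choose an $R$-invariant character $\varphi'\in\Irr(K|\varphi)$ and show that $(W',K,\varphi')$ satisfies (i)--(iii), where $W'$ is the stabilizer of $\varphi'$ in $W$. This will contradict the choice of $L$.

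For any such $\varphi'$, condition (i) follows from the Clifford correspondence. Also $\ker\varphi\leqslant\ker\varphi'$, and $\cod\varphi$ divides $\cod\varphi'$ by Lemma \ref{l:cod}. So (iii) is inherited for every prime of $\tau$ not dividing $|K:L|$. If $K/L$ is a $\tau'$-group, then by (ii) and \cite[Corollary 8.16]{Is76}, the character $\varphi$ has a unique extension $\varphi'$ to $K$ with $o(\varphi')=o(\varphi)$. It is $W$-invariant, and we are done.

Let $K/L$ be an elementary abelian $p$-group with $p\in\tau$. Then $\varphi'(1)/\varphi(1)$ divides $|K:L|$ and $o(\varphi')$ divides $o(\varphi)|K:L|$, so (ii) holds. Only (iii) for the prime $p$ remains. If $p$ divides $\cod\varphi$, this condition is vacuous, and $R$ is a $p'$-group. The $p$-group $\Irr(K/L)$ acts transitively on $\Irr(K|\varphi)$ by multiplication, so an $R$-invariant $\varphi'$ exists by Glauberman's lemma \cite[Lemma 13.8]{Is76}.

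Suppose that $p$ does not divide $\cod\varphi$. Then $p$ divides neither $|L:\ker\varphi|$ nor $\varphi(1)o(\varphi)$. As above, $\varphi$ has a $W$-invariant extension $\widehat\varphi$ to $K$. For any extension $\varphi'$ of $\varphi$, the prime $p$ divides $\cod\varphi'$ if and only if it divides $|K:\ker\varphi'|$. So if $g_p\notin K$, we can take $\varphi'=\widehat\varphi$.

Let $g_p\in K$. Then $R$ induces a $p'$-group on $K/L$. It fixes the nontrivial element $g_pL$, because $[N,g_p]\leqslant N\cap K\leqslant L$. Therefore $R$ fixes a nonprincipal character $\lambda\in\Irr(K/L)$. If the kernels of both $\widehat\varphi$ and $\widehat\varphi\lambda$ had $p'$-index in $K$, their intersection would cover $K/L$, forcing $\lambda=1$. So one of these two characters has codegree divisible by $p$, and we take it as $\varphi'$. This proves the claim.

Thus $\varphi\in\Irr(W)$, and $|g|$ divides $\cod\varphi$ by (iii). The character $\chi=\varphi^G$ is irreducible, and $|g|$ divides $\cod\chi=|W:\ker\chi|/\varphi(1)$.

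For each $S\in\cS$, take a factor $F_S$ of the given chief series of $G$ that is a power of $S$; it is covered by $N$. If $\ker\chi$ does not cover $F_S$, then it avoids $F_S$, and $|S|$ divides $|N:N\cap\ker\chi|$. Since $N\leqslant W$ and $\varphi(1)$ is a $\tau$-number, $|S|$ then divides $\cod\chi$. To the factors $F_S$ covered by $\ker\chi$ we apply Lemma \ref{l:twist} one after another, going down the series. This is possible because $C_G(F_S)$ contains the terms of the series below $F_S$, so the new kernel still covers the remaining factors. The resulting character has the required codegree.
\end{proof}

\begin{propB}
Let $G$ be a finite group with $|\pi(G)|<8n$, where $n$ is a positive integer. Let $\cS$ be the set of nonabelian composition factors of $G$ whose order is divisible by a prime greater than $1000n$. Let $\Pi$ be the set of primes in $\pi(G)$ that are greater than $1000n$ and divide the order of no member of $\cS$. Then there are $\Pi$-elements $g_1,g_2,g_3\in G$ of squarefree order and a subset $\cS_0$ of $\cS$ such that $g_1$ is compatible with $\cS$, $g_2$ is compatible with $\cS\setminus\cS_0$, and
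$$|\pi(|g_1|)|+|\pi(|g_2|)|+|\pi(|g_3|)|=|\Pi|+|\cS_0|.$$
\end{propB}

\begin{proof}
We keep the notation of Section 3. Form the bipartite graph with parts $L_3$ and $\cS\cup L_0$ in which $d\in L_3$ is joined to the elements of $A(d)$, and choose a matching of maximum size. Let $U$ be the set of unmatched vertices in $L_3$. Let $Z\supseteq U$ be the set of vertices in $L_3$ that can be reached from $U$ by alternating paths. Put
$$A=\bigcup_{z\in Z}A(z),\qquad B=\{b\in L_1\mid b\prec z\text{ for some }z\in Z\},\qquad\cS_0=A\cap\cS.$$
As in the proof of K\H{o}nig's theorem, the absence of augmenting paths means that the matching is a bijection between $A$ and $Z\setminus U$. Hence $|Z|-|U|=|A\cap L_0|+|\cS_0|$. Define
$$\Omega_1=(L_0\setminus A)\cup B,\qquad\Omega_2=(L_1\setminus B)\cup Z,\qquad\Omega_3=T\setminus U.$$
Then
$$|\Omega_1|+|\Omega_2|+|\Omega_3|=|L_0|+|L_1|+|T|-|A\cap L_0|+|Z|-|U|=|\Pi|+|\cS_0|.$$

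By Lemma \ref{l:deep}, there is an element $g_3$ of squarefree order with $\pi(|g_3|)=\Omega_3$. The set $\Omega_1$ is an antichain, since every predecessor of a prime from $B$ lies in $A$. The set $\Omega_2$ is an antichain by the definition of $B$. So by Lemma \ref{l:order}(b), the group $H$ has elements $g_1$ and $g_2$ of squarefree order with $\pi(|g_i|)=\Omega_i$.

No member of $\cS$ precedes a prime in $\Omega_1$, and no member of $\cS\setminus\cS_0$ precedes a prime in $\Omega_2$. By Lemma \ref{l:order}(c), the normal subgroups $\prod_{S\in\cS}N_S$ and $\prod_{S\in\cS\setminus\cS_0}N_S$ of $H$ have orders coprime to $|g_1|$ and $|g_2|$ respectively. Compatibility now follows from Lemma \ref{l:reduced}(a).
\end{proof}

It remains to put the two propositions together. Let $G\neq1$ and $n=\sigma(G)$. By Lemma \ref{l:known} we have $|\pi(G)|<8n$, so Proposition \ref{p:three} applies, and we use its notation. For $S\in\cS$, let $\theta_1^S$ and $\theta_2^S$ be the characters from Lemma \ref{l:simple}. Among the primes greater than $1000n$ that divide the order of a member of $\cS$, let $\Pi_1$ consist of those dividing $\cod\theta_1^S$ for some $S\in\cS$, and let $\Pi_2$ consist of the others.

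By Lemma \ref{l:simple}, each $\pi(S)$ contains at most one prime from $\Pi_2$, and such a prime divides $\cod\theta_2^S$. So at least $|\Pi_2|-|\cS_0|$ primes of $\Pi_2$ divide $\cod\theta_2^S$ for some $S\in\cS\setminus\cS_0$. Apply Proposition \ref{p:char} three times: to $g_1$ with the characters $\theta_1^S$, $S\in\cS$; to $g_2$ with the characters $\theta_2^S$, $S\in\cS\setminus\cS_0$; and to $g_3$ with the empty set. This gives
$$n\geqslant|\pi(|g_1|)|+|\Pi_1|,\qquad n\geqslant|\pi(|g_2|)|+|\Pi_2|-|\cS_0|,\qquad n\geqslant|\pi(|g_3|)|.$$
The sum of these inequalities is $3n\geqslant|\Pi|+|\Pi_1|+|\Pi_2|$. The right-hand side is the number of primes in $\pi(G)$ greater than $1000n$, and Theorem \ref{t:main} is proved.

\sect{Groups attaining the bound}

The lower bound in Corollary \ref{c:main} is obtained by applying the next proposition to the largest multiple of $4$ not exceeding $n$.

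\begin{propC}
Let $n$ be a positive multiple of $4$. There are soluble groups $G$ with $\sigma(G)=n$ and $|\pi(G)|=3n$ whose least prime divisor is arbitrarily large.
\end{propC}

\begin{proof}
The graph on $\mathbb Z/13\mathbb Z$ in which $i$ and $j$ are adjacent when $i-j\in\{\pm1,\pm5\}$ has no triangles and no independent sets of size $5$ \cite{GG}. In its subgraph induced on $\{0,1,\dots,11\}$, the residue classes modulo $3$ are independent. Let $\Delta$ be the disjoint union of $n/4$ copies of this subgraph. Then $\Delta$ has no triangles, its independent sets have size at most $n$, and its vertices are partitioned into independent sets $I_1$, $I_2$, $I_3$ of size $n$. We write $u\sim v$ for adjacency.

By Dirichlet's theorem, we can assign distinct and arbitrarily large primes $p_u$ to the vertices so that $p_v\equiv1\pmod{p_u}$ whenever $u\in I_i$, $v\in I_j$ and $i<j$. For $u\in I_1\cup I_2$, let $C_u$ be a group of order $p_u$. Put
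$$R=\Bigl(\prod_{v\in I_2}C_v\Bigr)\rtimes\Bigl(\prod_{u\in I_1}C_u\Bigr),$$
where $C_u$ acts on $C_v$ faithfully if $u\sim v$ and trivially otherwise. For $w\in I_3$, let $R_w$ be the normal subgroup of $R$ generated by all $C_v$ with $v\in I_2$ and by those $C_u$, $u\in I_1$, for which $u\sim w$. As $\Delta$ has no triangles, the quotient of $R_w$ by the product of the groups $C_v$ with $v\in I_2$ and $v\not\sim w$ is cyclic. Take a faithful linear character of this quotient over the field of order $p_w$, and induce it from $R_w$ to an $R$-module $V_w$. If $u\sim w$, then every element of order $p_u$ in $R$ acts on $V_w$ without nonzero fixed vectors. If $v\in I_2$ and $v\not\sim w$, then $C_v$ acts trivially on $V_w$.

Let $G=\bigl(\prod_{w\in I_3}V_w\bigr)\rtimes R$. This group is soluble, and $|\pi(G)|=3n$. It has a cyclic quotient of order $\prod_{u\in I_1}p_u$, so $\sigma(G)\geqslant n$.

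Let $\chi\in\Irr(G)$ and $\overline G=G/\ker\chi$. Suppose that $\overline G$ has a nontrivial abelian normal subgroup on which every element of order $p$ acts fixed-point-freely. Then $\chi$ lies over a nonprincipal character of this subgroup, whose stabilizer in $\overline G$ is a $p'$-group. Hence $p$ does not divide $\cod\chi$.

It follows that if $w\in I_3$ and $V_w\not\leqslant\ker\chi$, then no $p_u$ with $u\sim w$ divides $\cod\chi$. This applies in particular when $p_w$ divides $\cod\chi$. Now let $v\in I_2$, and suppose that $p_v$ divides $\cod\chi$. By what we have just seen, $V_w\leqslant\ker\chi$ for all $w\in I_3$ adjacent to $v$. So the image of $C_v$ is a nontrivial normal subgroup of $\overline G$, and therefore no $p_u$ with $u\in I_1$ and $u\sim v$ divides $\cod\chi$. Thus the vertices whose primes divide $\cod\chi$ form an independent set, and $\sigma(G)=n$.
\end{proof}

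\begin{thebibliography}{99}

\bibitem{BKT} C. Bellotti, T. M. Keller and T. S. Trudgian, New bounds for numbers of primes in element orders of finite groups, arXiv:2211.05837.

\bibitem{BCLP} M. Bianchi, D. Chillag, M. L. Lewis and E. Pacifici, Character degree graphs that are complete graphs, {\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 671--676.

\bibitem{FT} W. Feit and J. G. Thompson, Groups which have a faithful representation of degree less than $(p-1)/2$, {\it Pacific J. Math.} {\bf 11} (1961), 1257--1262.

\bibitem{Gr} M. A. Grechkoseeva, On element orders in covers of finite simple groups of Lie type, arXiv:1401.7462.

\bibitem{GG} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, {\it Canad. J. Math.} {\bf 7} (1955), 1--7.

\bibitem{GKLNS} A. Gruber, T. M. Keller, M. L. Lewis, K. Naughton and B. Strasser, A characterization of the prime graphs of solvable groups, {\it J. Algebra} {\bf 442} (2015), 397--422.

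\bibitem{Is76} I. M. Isaacs, {\it Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{Is84} I. M. Isaacs, Characters of $\pi$-separable groups, {\it J. Algebra} {\bf 86} (1984), 98--128.

\bibitem{Is11} I. M. Isaacs, Element orders and character codegrees, {\it Arch. Math.} {\bf 97} (2011), 499--501.

\bibitem{JK} E. Jabara and T. M. Keller, On Huppert's $\rho$--$\sigma$ conjecture for primes in the orders of elements, arXiv:2610.25571.

\bibitem{Ke94} T. M. Keller, Solvable groups with a small number of prime divisors in the element orders, {\it J. Algebra} {\bf 170} (1994), 625--648.

\bibitem{Ke95} T. M. Keller, A linear bound for $\rho(n)$, {\it J. Algebra} {\bf 178} (1995), 643--652.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

\bibitem{Ma} G. Malle, Extensions of unipotent characters and the inductive McKay condition, {\it J. Algebra} {\bf 320} (2008), 2963--2980.

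\bibitem{Mo} A. Moret\'o, Huppert's conjecture for character codegrees, 2021.

\bibitem{QWW} G. Qian, Y. Wang and H. Wei, Co-degrees of irreducible characters in finite groups, {\it J. Algebra} {\bf 312} (2007), 946--955.

\bibitem{Ya} Y. Yang, On analogues of Huppert's conjecture, {\it Bull. Aust. Math. Soc.} {\bf 104} (2021), 272--277.

\bibitem{YQ} Y. Yang and G. Qian, The analog of Huppert's conjecture on character codegrees, {\it J. Algebra} {\bf 478} (2017), 215--219.

\end{thebibliography}

\end{document}
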